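\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[top=35mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fF}{\mathfrak F}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Free mechanical systems from restriction coproducts]
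{Freeness of Euclidean mechanical systems from restriction coproducts on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures:
1. The conjecture of McLachlan and Murua that Euclidean mechanical systems are
free. The only Poisson bracket identities between $\frac12|p|^2$ and $V(q)$,
valid for all potentials in all dimensions, are those forced by the degree in
$p$. The same holds for Schr\"odinger operators.
2. The conjecture of McDiarmid that in any bridge-addable class a fixed positive
proportion of the unlabelled graphs on $n$ vertices is connected. We get the
proportion $1/4$.

Both follow from one theorem: joining two connected graphs by an edge in all
possible ways is a free commutative non-associative product. To prove it we
dualize the product to a restriction coproduct, and intertwine this with a
second restriction coproduct.
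\end{abstract}

\maketitle

\section{Introduction}

The kinetic energy $E=\frac12|p|^2$ and the potential energy $V(q)$ of a
mechanical system generate a Lie algebra under the Poisson bracket. This is not
a free Lie algebra. Each bracket with $V$ lowers the degree in $p$, and so for
instance
\[ \{V,\{V,\{V,E\}\}\}=0. \]
Imposing only the identities forced by the degree gives the {\it Lie algebra of
classical mechanics} of McLachlan, Ryland and Murua \cite{MR,MM}. It governs the
order conditions of splitting methods for the equation $\ddot q=-\nabla V(q)$,
see \cite{BCM}.

The degree argument applies to any kinetic energy which is quadratic in $p$. The
Euclidean one is very special, and might obey further identities. These would
make some order conditions superfluous. McLachlan and Murua \cite{MM}
conjectured that there are no further identities. We prove this by reducing it
to a statement on joining trees by an edge. The same statement, for all
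connected graphs, settles a conjecture on random unlabelled graphs.

\subsection{Points of view}
For connected graphs $G_1,G_2$ on disjoint vertex sets $S,T$, their {\it bridge
product} is the formal sum
\begin{equation}\label{eq:bridge}
 G_1*G_2=\sum_{s\in S,\ t\in T}\big(G_1\sqcup G_2\text{ with the edge $st$ added}\big).
\end{equation}
We phrase one step of our argument in the language of Fl{\o}ystad \cite{Fl}. He dualizes a product to a
coproduct which sends an object either to a pair of its restrictions or to zero.
Compatibility of the product with a second such coproduct then becomes a
pullback condition on sets.

\medskip
\noindent{\bf 1.} {\it Cutting.} The product \eqref{eq:bridge} is dual to the
restriction coproduct which cuts a graph at a bridge. In contrast to the
coproducts of \cite{Fl} it is not coassociative, but the pullback criterion does
not need that.

\noindent{\bf 2.} {\it Pruning.} Our second coproduct removes a pendant piece
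attached by a prescribed edge $e$. It commutes with the bridge product up to an
error term, and this term {\it does not depend on $e$}.

\noindent{\bf 3.} {\it Moving pendant pieces.} Comparing two choices of $e$, we
find that the coefficients of a smallest linear relation between products do not
change when a pendant piece is moved. This forces them to vanish.

\subsection{Results}\mbox{}

\noindent{\bf A.} {\it The bridge product is free.} The products $G_1*G_2$, over
all unordered pairs of connected graphs whose vertex sets partition a given set,
are linearly independent, Theorem \ref{thm:inj}. As a consequence the operation
$\nabla f\cdot\nabla g$ on functions satisfies no identity in all dimensions
except those following from commutativity, Theorem \ref{thm:grad}.

\noindent{\bf B.} {\it Euclidean systems are free.} Every nonzero element of the
Lie algebra of classical mechanics is nonzero for some polynomial potential on
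some $\RR^d$, Theorem \ref{thm:main}. This is the conjecture of McLachlan and
Murua, and our main result. Moreover:
\begin{itemize}
\item one may take for $d$ the number of times the kinetic energy occurs,
\item there may be any number of potentials,
\item the same holds for commutators of the Laplacian and the potentials.
\end{itemize}

\noindent{\bf C.} {\it Unlabelled bridge-addable classes.} Suppose a class of
graphs is closed under adding an edge between two components. Then for every
$n$, at least a quarter of its unlabelled graphs on $n$ vertices are connected,
Theorem \ref{thm:addable}. McDiarmid \cite{McD} conjectured this with some
absolute positive constant. No constant above $11/37$ is possible.

\subsection{Earlier work}
The Lie algebra of classical mechanics was introduced in \cite{MR}. In \cite{MM}
it is shown to be the direct sum of an abelian subalgebra and a free Lie
subalgebra, and its dimensions are computed. They grow at the exponential rate
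$1.8249\ldots$. This gives upper bounds for the dimensions realized by Euclidean
systems. By {\bf B} all these bounds are attained.

The closest result to {\bf A} is that of Bergeron and Loday \cite{BL}: the
symmetrized product in a free pre-Lie algebra satisfies only the consequences of
commutativity. That concerns rooted trees and arbitrary vector fields. We need
unrooted trees and gradient vector fields, see Remark \ref{rem:BL}. For
unlabelled trees the matrix of the bridge product occurs in Thi\'ery's work on
graph reconstruction \cite{Th1,Th2}, where its full rank is conjectured from
computations. This is Corollary \ref{cor:rank}.

For {\it labelled} graphs in a bridge-addable class, McDiarmid, Steger and Welsh
\cite{MSW} showed that the proportion of connected graphs is at least $1/e$.
Chapuy and Perarnau \cite{CP} obtained the asymptotically sharp bound
$e^{-1/2}$. For unlabelled graphs automorphisms obstruct the double counting,
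and the earlier general bounds known to us tend to zero with $n$. We know of no
earlier proof of the conjectures in {\bf B} and {\bf C}.

\subsection{Organization of the article}\mbox{}

\noindent{\bf Part I: The bridge product.}
Section \ref{sec:two} gives the two coproducts and their commutation rule.
Section \ref{sec:free} shows that the bridge product is free.

\noindent{\bf Part II: Mechanics.}
Section \ref{sec:grad} passes from trees to functions. Section \ref{sec:lie}
embeds the Lie algebra of classical mechanics in a Lie algebra of derivations.
Section \ref{sec:euclid} combines these to prove the main result.

\noindent{\bf Part III: Counting graphs.}
Section \ref{sec:addable} treats bridge-addable classes. It uses only Part I.

\medskip
Graphs are finite and simple, and vector spaces are real. For a finite set $U$
we write $\RR U$ for the vector space with basis $U$.

\bigskip
\noindent{\large\bf Part I: The bridge product}

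\section{Two restriction coproducts on graphs}\label{sec:two}

We recall the pullback criterion from \cite{Fl}, and apply it to cutting and
pruning.

\subsection{Partial maps and their duals}
A {\it partial map} $\alpha:U_1\to U_2$ of finite sets sends each element to an
element of $U_2$ or to $0$. We extend it linearly. Its {\it dual}
$D\alpha:\RR U_2\to\RR U_1$ sends an element to the sum of its preimages.
A square of partial maps
\[
\begin{CD}
U_1 @>\alpha>> U_2\\
@V\beta VV @VV\gamma V\\
U_3 @>\delta>> U_4
\end{CD}
\]
is a {\it partial pullback} if $x\mapsto(\alpha x,\beta x)$ is a bijection
\[ \{x \mid \alpha x\neq0,\ \beta x\neq0\}\longrightarrow
   \{(y,z)\in U_2\times U_3 \mid \gamma y=\delta z\neq 0\}. \]

\begin{lemma}[{\cite[Section 2]{Fl}}]\label{lem:dual}
For a partial pullback, $\beta\circ D\alpha=D\delta\circ\gamma$.
\end{lemma}

\begin{proof}
Consider the coefficient of $z$ in the image of $y$. On the left it is the
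number of $x$ with $(\alpha x,\beta x)=(y,z)$. On the right it is $1$ if
$\gamma y=\delta z\ne0$, and otherwise $0$.
\end{proof}

\subsection{Cutting a bridge}
For a non-empty finite set $X$ let $\sC[X]$ be the set of connected graphs with
vertex set $X$, and $\sC^2[X]$ the set of graphs on $X$ with exactly two
components. We write $G_S$ for the subgraph of $G$ induced on $S$. For
$X=S\sqcup T$ with $S,T$ non-empty, define the partial map
\begin{align*}
\Delta_{S,T}:\sC[X]&\longrightarrow\sC[S]\times\sC[T]\\
G&\longmapsto\begin{cases}(G_S,G_T),&\text{exactly one edge of $G$ joins $S$ and $T$},\\
0,&\text{otherwise.}\end{cases}
\end{align*}
Its dual $\mu_{S,T}$ is the bridge product \eqref{eq:bridge}. A graph with two
components is the same as an unordered pair of connected graphs. So the
$\mu_{S,T}$ assemble to one linear map
\[ \mu:\RR\sC^2[X]=\bigoplus_{\{S,T\}}\RR\sC[S]\otimes\RR\sC[T]
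   \longrightarrow\RR\sC[X]. \]
Let $\sT[X]\subseteq\sC[X]$ be the set of trees. A cycle cannot pass through a
bridge, so a product of trees is a sum of trees.

\subsection{Pruning a blob}
A {\it blob} is a connected graph without bridges. A single vertex is a blob.
Deleting all bridges of a graph $G$ leaves a disjoint union of blobs, the {\it
blobs of $G$}. Contracting these in $G$ gives a forest whose edges are the
bridges of $G$. For Part II only forests are needed, and then all blobs are
single vertices.

\begin{definition}
Let $K$ be a blob with vertex set $Y\subsetneq X$, and let $e=ij$ with $i\in Y$
and $j\in X\setminus Y$. In a graph $G$ on $X$, the blob $K$ {\it hangs from
$e$} if $G_Y=K$, and $e$ is an edge of $G$, the only one joining $Y$ and
$X\setminus Y$.
\end{definition}

The second coproduct sends $G$ to $(G_Y,G_{X\setminus Y})$ if $K$ hangs from
$e$, and to zero otherwise. The first factor is always $K$, so we drop it and
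write
\[ P_{K,e}(G)=\begin{cases}G_{X\setminus Y},&\text{$K$ hangs from $e$ in $G$},\\
0,&\text{otherwise.}\end{cases} \]
This preserves the number of components.

\begin{lemma}\label{lem:pullback}
Let $X=S\sqcup T$ with $Y\cup\{j\}\subseteq S$ and $T$ non-empty. Then the
following is a partial pullback:
\[
\begin{CD}
\sC[X] @>{\Delta_{S,T}}>> \sC[S]\times\sC[T]\\
@V{P_{K,e}}VV @VV{P_{K,e}\times\id}V\\
\sC[X\setminus Y] @>{\Delta_{S\setminus Y,T}}>> \sC[S\setminus Y]\times\sC[T].
\end{CD}
\]
\end{lemma}

\begin{proof}
{\it Restriction:} Suppose $G$ has nonzero image by both maps from $\sC[X]$.
Then $K$ hangs from $e$ in $G_S$. The edge joining $S$ and $T$ is not $e$, so it
has no end in $Y$. Both composites therefore send $G$ to
$(G_{S\setminus Y},G_T)$.

\noindent{\it Extension:} Let $(G_1,G_2)$ and $G'$ have the same nonzero image
in the lower right corner. There is exactly one graph $G$ with $P_{K,e}(G)=G'$,
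obtained by attaching $K$ to $G'$ by the edge $e$.

\noindent{\it Cuts:} This $G$ has the same edges between $S$ and $T$ as $G'$, so
exactly one. Also $G_T=G_2$, and $G_S$ is $G'_{S\setminus Y}$ with $K$ attached
by $e$, which is $G_1$. Hence $\Delta_{S,T}(G)=(G_1,G_2)$.
\end{proof}

Define $Q_K:\sC^2[X]\to\sC[X\setminus Y]$ by $Q_K(F)=F_{X\setminus Y}$ if $K$ is
a component of $F$, and $Q_K(F)=0$ otherwise. It does not involve $e$.

\begin{proposition}\label{pro:comm}
As maps $\RR\sC^2[X]\to\RR\sC[X\setminus Y]$,
\[ P_{K,e}\circ\mu=\mu\circ P_{K,e}+Q_K. \]
\end{proposition}

\begin{proof}
Let $F\in\sC^2[X]$ have components on $S$ and $T$. There are three cases.

\noindent 1. {\it The set $Y\cup\{j\}$ is contained in $S$ or in $T$.} Then
$Q_K(F)=0$, and $P_{K,e}\mu(F)=\mu P_{K,e}(F)$ by Lemmas \ref{lem:dual} and
\ref{lem:pullback}.

\noindent 2. {\it The set $Y$ equals $S$ or $T$.} Then $P_{K,e}(F)=0$. The only
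summand of $\mu(F)$ containing $e$ is $F$ with $e$ added. There $K$ hangs from
$e$ iff $F_Y=K$. So $P_{K,e}\mu(F)=Q_K(F)$.

\noindent 3. {\it Neither holds.} Then $P_{K,e}(F)=0$ and $Q_K(F)=0$. Suppose
$K$ hangs from $e$ in a summand of $\mu(F)$. If $Y$ met both $S$ and $T$, the
added edge would be a bridge of $K$. So, say, $Y\subseteq S$. As we are not in
Case 1, $j\in T$. Then no edge joins $Y$ and $S\setminus Y$. Since $F_S$ is
connected we get $Y=S$, which is Case 2. Hence $P_{K,e}\mu(F)=0$.
\end{proof}

\section{The bridge product is free}\label{sec:free}

We show that $\mu$ is injective, and then iterate this to products with many
factors.

\subsection{Moving pendant blobs}
Let $\cK$ be a set of at least two blobs whose vertex sets partition $X$. Let
$\sC^2(\cK)$ consist of the graphs in $\sC^2[X]$ whose set of blobs is $\cK$.
Suppose $K\in\cK$ hangs from $e$ in such a graph. A {\it move} replaces $e$ by
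any edge $e'$ with exactly one end in $K$. The other end may be in either
component. Moves are reversible and preserve $\sC^2(\cK)$.

\begin{lemma}\label{lem:moves}
Any two graphs in $\sC^2(\cK)$ are related by a sequence of moves.
\end{lemma}

\begin{proof}
Say that $F$ {\it separates} two blobs if they are in different components of
$F$. Fix distinct $K_1,K_2\in\cK$. For every other blob $K$ choose an edge $e_K$
from $K$ to $K_1$, and let $F^*\in\sC^2(\cK)$ have the $e_K$ as its bridges.

Let $F$ separate $K_1$ and $K_2$. Root its two trees of blobs at $K_1$ and
$K_2$, and treat the other blobs in order of decreasing distance from the roots.
When we come to $K$, its children have been moved to $K_1$. So $K$ hangs from
the bridge to its parent, and we replace this bridge by $e_K$. We end with
$F^*$. Thus all graphs separating a given pair are related.

Two pairs $\{K_1,K_2\}$ and $\{K_1',K_2\}$ are both separated by any graph in
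$\sC^2(\cK)$ having $K_2$ as a component. Any two pairs are linked by a sequence
of pairs where successive ones share a blob, and every graph in $\sC^2(\cK)$
separates some pair. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:inj}
The map $\mu:\RR\sC^2[X]\to\RR\sC[X]$ is injective.
\end{theorem}

\begin{proof}
We use induction on $|X|$. For $|X|=1$ the source is zero. Let
$\phi=\sum_F\phi(F)F$ be in the kernel. Let $K$ be a blob on $Y\subsetneq X$,
and let $e,e'$ be two edges from $Y$ to $X\setminus Y$. By Proposition
\ref{pro:comm},
\[ \mu(P_{K,e}\phi)=-Q_K\phi=\mu(P_{K,e'}\phi). \]
By induction $P_{K,e}\phi=P_{K,e'}\phi$. The coefficient of
$F'\in\sC^2[X\setminus Y]$ in $P_{K,e}\phi$ is the value of $\phi$ on $F'$ with
$K$ attached by $e$. So $\phi(F)$ is unchanged by moves. By Lemma
\ref{lem:moves}, $\phi$ has a constant value $c_\cK$ on each $\sC^2(\cK)$.

Let $G$ be a connected graph whose set of blobs is $\cK$. It has $|\cK|-1\geq1$
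bridges, and deleting any one of them gives a graph in $\sC^2(\cK)$. So the
coefficient of $G$ in $\mu(\phi)$ is $(|\cK|-1)c_\cK$. Hence every $c_\cK=0$,
and $\phi=0$.
\end{proof}

\begin{corollary}\label{cor:rank}
Consider the matrix whose rows are indexed by the unlabelled forests $F$ with
$n$ vertices and two components, whose columns are indexed by the unlabelled
trees $\tau$ with $n$ vertices, and whose entries count the edges $e$ of $\tau$
with $\tau-e\cong F$. Its rows are linearly independent.
\end{corollary}

\begin{proof}
The row of $F$ lists the coefficients of $\mu$ applied to the sum of all
labelled forests isomorphic to $F$.
\end{proof}

\subsection{Iterated products}
A bracketing of a commutative product is recorded by the vertex sets of its
subproducts.

\begin{definition}
A {\it hierarchy} on $X$ is either $\{X\}$, or a family
$\cH=\{X\}\cup\cH_S\cup\cH_T$ where $X=S\sqcup T$ and $\cH_S,\cH_T$ are
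hierarchies on the non-empty sets $S,T$. In the latter case $\cH$ {\it splits}
$X$ into $\{S,T\}$, and it splits its other members as $\cH_S$ and $\cH_T$ do.
The members which are not split are the {\it leaves}. They partition $X$.

Two hierarchies on $X$ {\it clash} if they have a common member which both of
them split, but in different ways.
\end{definition}

By induction from the top we have:
\begin{equation}\label{eq:equal}
\begin{minipage}{0.82\textwidth}
If two hierarchies on $X$ do not clash, and each common member is split by both
or by neither, then they are equal.
\end{minipage}
\end{equation}
In particular distinct hierarchies with the same leaves clash. Multiplying
according to $\cH$ gives a linear map
\[ \mu_\cH:\bigotimes_{Y\text{ leaf of }\cH}\RR\sC[Y]\longrightarrow\RR\sC[X], \]
where $\mu_{\{X\}}=\id$ and otherwise
$\mu_\cH=\mu_{S,T}\circ(\mu_{\cH_S}\otimes\mu_{\cH_T})$. Its source has as basis
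the graphs on $X$ whose components have the leaves of $\cH$ as vertex sets.

\begin{proposition}\label{pro:clash}
There are linear maps $\sigma_\cH$ such that $\sigma_\cH\circ\mu_\cH=\id$, and
$\sigma_\cH\circ\mu_{\cH'}=0$ whenever $\cH$ and $\cH'$ clash.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:inj} we may choose a left inverse of $\mu$ for each vertex
set. It has components $\sigma_{S,T}$, and $\sigma_{S,T}\circ\mu_{S',T'}$ is the
identity if $\{S,T\}=\{S',T'\}$ and zero otherwise. Let $\sigma_{\{X\}}=\id$,
and otherwise
\[ \sigma_\cH=(\sigma_{\cH_S}\otimes\sigma_{\cH_T})\circ\sigma_{S,T}. \]
The first claim follows by induction. If $\cH$ and $\cH'$ clash, both split $X$.
Either they do this differently and the composite is zero, or they split $X$
into the same $\{S,T\}$ and clash on $S$ or on $T$. Then induction applies.
\end{proof}

\bigskip
\noindent{\large\bf Part II: Mechanics}

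\section{The inner product of gradients}\label{sec:grad}

For smooth functions on $\RR^d$ write
\[ f*g=\nabla f\cdot\nabla g. \]
We show that this operation is as free as the bridge product. The passage from
trees to functions is the standard one in the theory of Runge--Kutta methods,
see \cite{HLW}.

\subsection{Trees as functions}
Let $f=(f_x)_{x\in X}$ be smooth functions on $\RR^d$ and $\tau\in\sT[X]$. Define
\[ \tau(f)=\sum_{\chi}\ \prod_{x\in X}
   \Big(\prod_{e\ni x}\frac{\partial}{\partial q_{\chi(e)}}\Big)f_x, \]
where $\chi$ runs over all maps from the edges of $\tau$ to $\{1,\ldots,d\}$.
Extend this linearly in $\tau$. By the Leibniz rule, for trees on disjoint sets,
\begin{equation}\label{eq:hom}
 (\tau_1*\tau_2)(f)=\tau_1(f)*\tau_2(f).
\end{equation}

\begin{lemma}\label{lem:test}
Let $\tau\in\sT[X]$ and $d\geq|X|-1$. There are polynomials $f_x$ on $\RR^d$
such that, for $\tau'\in\sT[X]$, the value of $\tau'(f)$ at the origin is $1$ if
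$\tau'=\tau$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Give each edge $e$ of $\tau$ its own coordinate $q_e$, and let $f_x$ be the
product of the $q_e$ over the edges of $\tau$ at $x$. A map $\chi$ contributes to
$\tau'(f)(0)$ iff each $f_x$ is differentiated exactly once in each of its
variables and in no others. An edge $xy$ of $\tau'$ must then be sent to a
variable of both $f_x$ and $f_y$. So $xy$ is an edge of $\tau$ and is sent to
its own coordinate. Hence $\tau'=\tau$, and one map $\chi$ contributes, with
value $1$.
\end{proof}

\subsection{There are no identities}
For a set $Z$ let $M(Z)$ be the free commutative non-associative algebra on $Z$,
without unit. We write its product as $*$. It has a basis of {\it monomials}:
the elements of $Z$, and recursively the products $u*v$ of unordered pairs of
monomials. The {\it length} of a monomial is its number of letters. Given
functions $f=(f_b)_{b\in Z}$, each $w\in M(Z)$ evaluates to a function $w(f)$.

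\begin{theorem}\label{thm:grad}
Let $d\geq1$, and let $w\in M(Z)$ be a nonzero combination of monomials of
length at most $d+1$. There are polynomials $f_b$ on $\RR^d$ with $w(f)\neq0$.
\end{theorem}

\begin{proof}
Suppose $w$ vanishes on all polynomials. By scaling the $f_b$, so does each
multihomogeneous component of $w$, and then so does the full linearization of
this component. The linearization of a nonzero component is nonzero, since
identifying the variables again gives a positive multiple of the component. So
we may assume $w$ is multilinear in a set $X$ of at most $d+1$ letters.

The multilinear monomials correspond to the hierarchies on $X$ whose leaves are
singletons. Let $w$ have coefficients $c_\cH$, and let $O$ be the graph on $X$
without edges. These hierarchies clash pairwise. By Proposition \ref{pro:clash}
the element
\[ \omega=\sum_\cH c_\cH\,\mu_\cH(O)\in\RR\sT[X] \]
is nonzero. By \eqref{eq:hom}, $w(f)=\omega(f)$. Apply Lemma \ref{lem:test} to a
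tree with nonzero coefficient in $\omega$. This gives $w(f)(0)\neq0$, a
contradiction.
\end{proof}

\begin{example}
Let all $f_x$ equal $V$. Write $\Pi$ and $\Sigma$ for the functions given by the
path and the star on four vertices. The two monomials of length four in $V$ are
\[ (V*V)*(V*V)=4\Pi,\qquad ((V*V)*V)*V=4\Pi+2\Sigma. \]
\end{example}

\begin{remark}\label{rem:BL}
Vector fields on $\RR^d$ form a pre-Lie algebra with
$\xi\triangleright\eta=(\xi\cdot\nabla)\eta$, and
\[ \nabla(f*g)=\nabla f\triangleright\nabla g+\nabla g\triangleright\nabla f. \]
The theorem of Bergeron and Loday \cite{BL} excludes identities for the
symmetrized product on all vector fields. Theorem \ref{thm:grad} concerns its
restriction to gradient fields, where a priori there could be more identities.
\end{remark}

\section{The Lie algebra of classical mechanics}\label{sec:lie}

We recall the definition, allowing several potentials. We then represent this
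Lie algebra faithfully by derivations of a free commutative non-associative
algebra.

\subsection{Definition and generators}
Call a Lie algebra $L=\bigoplus_{m\geq0}L_m$ {\it polynomially graded} if
$[L_m,L_n]\subseteq L_{m+n-1}$, where $L_{-1}=0$. The model is the Poisson
algebra of functions of $(q,p)$ which are polynomial in $p$, graded by the
degree in $p$.

\begin{definition}[\cite{MR,MM}]
Consider the free Lie algebra on a letter $a$ and a set $Z$ of further letters.
A Lie monomial with $n_a$ letters $a$ and $n_Z$ letters from $Z$ has {\it
degree} $n_a-n_Z+1$. Let $\fL(Z)$ be the quotient by the ideal generated by the
Lie monomials of negative degree. For $Z=\{b\}$ this is the {\it Lie algebra of
classical mechanics}.
\end{definition}

So $\fL=\fL(Z)$ is the universal polynomially graded Lie algebra generated by
$a$ in degree $2$ and $Z$ in degree $0$. On $\fL_0$ define
\[ x*y=[x,[y,a]]. \]
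This is commutative, by the Jacobi identity and $[x,y]=0$. We get a homomorphism
$\iota:M(Z)\to\fL_0$ fixing $Z$.

Let $\fF$ be the free Lie algebra on $a$ and one letter $\hat x$ for each
monomial $x$ of $M(Z)$. Define a Lie homomorphism $\kappa:\fF\to\fL$ by
$\kappa(a)=a$ and $\kappa(\hat x)=[\iota x,a]$. Its image lies in degrees
$\geq1$.

\begin{lemma}\label{lem:span}
$\fL=\iota M(Z)\oplus\kappa\fF$. In particular $\fL_0=\iota M(Z)$.
\end{lemma}

\begin{proof}
Let $L$ be the right side. The sum is direct by degree. As $L$ contains the
generators, it is enough to show it is a subalgebra. We must show
$[x,\kappa u]\in L$ for all $x\in\iota M(Z)$ and all Lie monomials $u\in\fF$,
and use induction on the length of $u$. For length one, $[x,a]\in\kappa\fF$ and
$[x,[y,a]]=x*y$. For $u=[u_1,u_2]$,
\[ [x,\kappa u]=[[x,\kappa u_1],\kappa u_2]-[[x,\kappa u_2],\kappa u_1]. \]
By induction $[x,\kappa u_1]=x'+\kappa u'$ with $x'\in\iota M(Z)$. Then
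$[x',\kappa u_2]\in L$ by induction, and $[\kappa u',\kappa u_2]\in\kappa\fF$.
The second term is treated the same way.
\end{proof}

\subsection{A faithful representation}
Let $z$ be a new letter and $N=M(Z\cup\{z\})$. For $u\in N$ let $\partial_u$ be
the derivation of $N$ sending $z$ to $u$ and $Z$ to zero. So $\partial_uv$ is
the sum of all ways to replace one occurrence of $z$ in $v$ by $u$. Put
\[ [u,v]=\partial_uv-\partial_vu. \]
Since $\partial_{[u,v]}$ is the commutator of $\partial_u$ and $\partial_v$,
this makes $N$ a Lie algebra. It is polynomially graded by the degree in $z$. We
get a homomorphism of graded Lie algebras
\[ \rho:\fL\to N,\qquad a\mapsto\tfrac12\,z*z,\qquad b\mapsto b\quad(b\in Z). \]
For $x,y\in M(Z)$ we have $[y,\frac12z*z]=y*z$ and $[x,y*z]=x*y$. Hence
\begin{equation}\label{eq:rho}
 \rho\iota=\id,\qquad \rho\kappa(a)=\tfrac12\,z*z,\qquad\rho\kappa(\hat x)=x*z.
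\end{equation}

\begin{proposition}\label{pro:faithful}
The map $\rho$ is injective.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:span} and \eqref{eq:rho} it is enough to show that
$\rho\kappa$ is injective. Call a monomial of $N$ {\it active} if it contains
$z$ and is not equal to $z$. The active monomials span a Lie subalgebra $N'$
containing the image of $\rho\kappa$. Let $J\subseteq N'$ be spanned by the
monomials having a subproduct $u*v$ with both $u$ and $v$ active. This property
is kept when an active monomial is substituted for an occurrence of $z$, and
when the monomial is itself substituted into another one. So $J$ is an ideal of
$N'$.

The active monomials outside $J$ are
\[ y_1*(y_2*(\cdots*(y_r*z)\cdots)),\qquad r\geq1, \]
where each $y_i$ is $z$ or a monomial of $M(Z)$. Such a monomial determines the
word $\beta=y_1\cdots y_r$. Let $\langle\beta\rangle$ be the class of the
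monomial in $N'/J$, divided by $2$ if $y_r=z$. These classes form a basis of
$N'/J$.

Substitute an active monomial for one occurrence of $z$ in the monomial above.
If this occurrence is $y_i$ with $i<r$, the result is in $J$. There remains the
innermost $z$, and also $y_r$ when $y_r=z$, and these two give the same result.
With our normalization
\[ \partial_{\langle\alpha\rangle}\langle\beta\rangle=\langle\beta\alpha\rangle
   \quad\text{in }N'/J. \]
So $N'/J$ is the free associative algebra without unit on the possible letters
$y_i$, with the commutator bracket of the opposite product. By \eqref{eq:rho}
the generators $a$ and $\hat x$ of $\fF$ map to the letters $\langle z\rangle$
and $\langle x\rangle$. A free Lie algebra embeds in the free associative
algebra on the same letters \cite{Re}. Hence $\fF\to N'/J$ is injective.
\end{proof}

\begin{remark}
Lemma \ref{lem:span} and the injectivity of $\iota$ and $\kappa$ are, for one
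potential, the structure theorem of McLachlan and Murua \cite{MM}. We have
included proofs because we need the map $\rho$. Building a graded Lie algebra
from the constant vector fields on an algebra and the quadratic field $z*z$ goes
back to Kantor \cite{Ka}.
\end{remark}

\section{Euclidean systems are free}\label{sec:euclid}

We prove the main result. Bracketing with one extra potential brings any
identity down to degree zero, where Theorem \ref{thm:grad} excludes it.

\subsection{Classical and quantum systems}
Let $V=(V_b)_{b\in Z}$ be smooth functions on $\RR^d$. They give two
homomorphisms from $\fL(Z)$.

\medskip
\noindent{\it Classical:} The map $\Theta^{\rm cl}_V$ sends $a$ to
$\frac12|p|^2$ and $b$ to $V_b(q)$. The bracket is
$\{F,G\}=\nabla_qF\cdot\nabla_pG-\nabla_pF\cdot\nabla_qG$.

\noindent{\it Quantum:} The map $\Theta^{\rm qu}_V$ sends $a$ to
$\frac12\nabla^2$ and $b$ to multiplication by $V_b$. The bracket is the
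commutator. A Lie monomial of degree $m$ goes to a differential operator of
order at most $m$, so those of negative degree go to zero.

\medskip
For both maps $\Theta$, and functions $f,g$ of $q$, direct computation gives
$[f,[g,\Theta a]]=\nabla f\cdot\nabla g$. Hence
\begin{equation}\label{eq:eval}
 \Theta_V(\iota w)=w(V)\qquad\text{for }w\in M(Z).
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\geq1$. Let $\Phi\in\fL(Z)$ be a nonzero combination of Lie monomials,
each containing the letter $a$ at most $d$ times. There are polynomial
potentials $V=(V_b)_{b\in Z}$ on $\RR^d$ such that
\[ \Theta^{\rm cl}_V(\Phi)\neq0\quad\text{and}\quad\Theta^{\rm qu}_V(\Phi)\neq0. \]
In particular a Lie polynomial in $\frac12|p|^2$ and $V(q)$ vanishes for all
potentials in all dimensions iff it is zero in the Lie algebra of classical
mechanics.
\end{theorem}

\begin{proof}
Let $\Phi_m$ be the nonzero component of $\Phi$ of highest degree $m$. Take a
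new letter $c$, and consider in $\fL(Z\cup\{c\})$ the element
\[ \Psi=(\ad c)^m\Phi=(\ad c)^m\Phi_m. \]
It has degree zero, so $\Psi=\iota w$ for some $w\in M(Z\cup\{c\})$ by Lemma
\ref{lem:span}. In the target of $\rho$ we have $[c,u]=\partial_cu$. As
$\rho(\Phi_m)$ is homogeneous of degree $m$ in $z$, \eqref{eq:rho} gives
\[ w=\rho(\Psi)=\partial_c^{\,m}\rho(\Phi_m)=m!\,\rho(\Phi_m)|_{z=c}. \]
The letter $c$ does not occur in $\rho(\Phi_m)$, so the substitution only renames
$z$. By Proposition \ref{pro:faithful}, $w\neq0$.

The map $\rho$ sends a Lie monomial with $n_a$ letters $a$ to a combination of
monomials of length $n_a+1$. So the monomials of $w$ have length at most $d+1$.
By Theorem \ref{thm:grad} there are polynomials $V_b$ and $f$ on $\RR^d$, with
$f$ assigned to $c$, such that $w(V,f)\neq0$. For both the classical and the
quantum map, \eqref{eq:eval} gives
\[ (\ad f)^m\,\Theta_V(\Phi)=\Theta_{V,f}(\Psi)=w(V,f)\neq0. \]
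Hence $\Theta_V(\Phi)\neq0$.
\end{proof}

\begin{remark}\label{rem:const}
No identities are gained by passing from Hamiltonians to their vector fields.
Suppose $\Theta^{\rm cl}_V(\Phi)$ is a constant for all $d$ and $V$. The
components of $\Phi$ of positive degree have images homogeneous in $p$, so they
are zero by the theorem. Thus $\Phi=\iota x$. The element $[\Phi,a]$ always maps
to zero, so it is zero. Then $x*z=\rho[\Phi,a]=0$, and $x=0$.
\end{remark}

\subsection{Splitting methods}
A splitting method is given by real numbers
$\alpha_1,\beta_1,\ldots,\alpha_s,\beta_s$. The Baker--Campbell--Hausdorff
formula gives Lie polynomials $R_n$ in $a$ and $b$ with
\[ \log\big(e^{h\alpha_1a}e^{h\beta_1b}\cdots e^{h\alpha_sa}e^{h\beta_sb}\big)
   =h(a+b)+\sum_{n\geq1}h^nR_n. \]
The method has {\it formal order $r$} for a system if $R_1,\ldots,R_r$ vanish
when $a$ and $b$ are replaced by its kinetic and potential energy.

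\begin{corollary}
For a splitting method the following are equivalent:
\begin{itemize}
\item[a.] $R_1,\ldots,R_r$ are zero in the Lie algebra of classical mechanics.
\item[b.] It has formal order $r$ for all systems $\frac12|p|^2+V(q)$ with $V$ a
polynomial.
\item[c.] It has formal order $r$ for all mechanical systems on Riemannian
manifolds.
\item[d.] It has formal order $r$ for all operators $\frac12\nabla^2+V$ on
Euclidean spaces.
\end{itemize}
\end{corollary}

\begin{proof}
Each of these systems gives a homomorphism from $\fL(\{b\})$, so a implies b, c
and d. Clearly c implies b. By Theorem \ref{thm:main}, each of b and d implies a.
\end{proof}

\bigskip
\noindent{\large\bf Part III: Counting graphs}

\section{Unlabelled bridge-addable classes}\label{sec:addable}

A set $\cA$ of graphs on $X$ is {\it bridge-addable} if adding an edge between
two components of a graph in $\cA$ always gives a graph in $\cA$. Fix such a
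set, and a group $\Gamma$ of permutations of $X$ preserving it. When $\Gamma$ is
the full symmetric group, the orbits on $\cA$ are the unlabelled graphs in the
class. We divide the disconnected graphs into three families, and show that each
has at most as many orbits as the connected graphs.

\subsection{Codes}
Comparing numbers of orbits by an equivariant linear injection is a classical
device, see \cite{LW,St}. Our injections come from Proposition \ref{pro:clash}.

\begin{definition}
A {\it code} is a set $\cC$ of pairwise clashing hierarchies on $X$ which is
stable under all permutations of $X$. It {\it covers} a graph on $X$ if the
vertex sets of the components are the leaves of some hierarchy in $\cC$.
\end{definition}

\begin{lemma}\label{lem:code}
The number of $\Gamma$-orbits of graphs in $\cA$ covered by a code $\cC$ is at
most the number of $\Gamma$-orbits of connected graphs in $\cA$.
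\end{lemma}

\begin{proof}
Send a covered graph $G\in\cA$ to $\sum\mu_\cH(G)$, the sum over those
$\cH\in\cC$ whose leaves are the vertex sets of the components of $G$. As $\cA$
is bridge-addable, this is a sum of connected graphs in $\cA$. The resulting
linear map commutes with $\Gamma$. Composing it with $\sigma_\cH$, for
$\cH\in\cC$, gives the projection onto the span of the graphs whose components
are given by the leaves of $\cH$. So it is injective, and remains so on
$\Gamma$-invariants. The invariants of a permutation representation have
dimension equal to the number of orbits.
\end{proof}

To {\it read} a hierarchy, start at $X$. As long as the current set is split,
write down the size of the smaller part and pass to the larger part. In case of
a tie choose either part. Two hierarchies which do not clash can be read with
the same choices until one of them stops. Then one of the two words is a prefix
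of the other.

An ordered partition $(Y_1,\ldots,Y_s;Y_0)$ of $X$ gives a hierarchy, called a
{\it chain}. It splits $Y_1$ off from $X$, then $Y_2$ from the rest, and so on
until $Y_0$ remains.

\subsection{Three codes}
Let a disconnected graph on $X$ have components of sizes
$\lambda_1\geq\cdots\geq\lambda_\ell$. The hierarchies with two leaves form a
code covering the graphs with $\ell=2$. Two cases remain.

\begin{lemma}\label{lem:code2}
There is a code covering all graphs with $\ell\geq3$ and $\lambda_2>\lambda_\ell$.
\end{lemma}

\begin{proof}
For every such partition $\lambda$ of $|X|$, take all chains with
$|Y_0|=\lambda_1$ and
\[ (|Y_1|,\ldots,|Y_{\ell-1}|)=(\lambda_{\ell-1},\lambda_{\ell-2},\ldots,\lambda_2,\lambda_\ell). \]
At each step the part split off is strictly smaller than the rest. So the
displayed word is the only reading. It is weakly increasing except for a strict
descent at the last letter. No such word is a proper prefix of another. Two of
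these chains which do not clash therefore have the same word. Their readings
pass through the same sets, and they are equal.
\end{proof}

\begin{lemma}\label{lem:code3}
There is a code covering all graphs with $\ell\geq3$ and $\lambda_2=\lambda_\ell$.
\end{lemma}

\begin{proof}
Here $\lambda_1$ is followed by $r=\ell-1\geq2$ parts of a common size
$t\leq\lambda_1$. Define a word $w^r=(w_1,\ldots,w_s)$ with sum $r$ by
\[
\begin{array}{c|cccccc}
r&2&3&4&5&6&\geq7\\ \hline
w^r&(1,1)&(2,1)&(1,2,1)&(3,1,1)&(3,2,1)&(1,3,1^{r-7},2,1)
\end{array}
\]
where $1^{r-7}$ stands for $r-7$ letters $1$. Take any chain with
$|Y_0|=\lambda_1$ and $|Y_i|=tw_i$ for $i\geq1$. Split each $Y_i$, $i\geq1$,
further in any way until its leaves have size $t$. Let $\cC$ consist of all
hierarchies so obtained, for all possible $r$ and $t$. It covers the required
graphs and is stable under permutations.

\medskip
\noindent{\it Readings:} By inspection $w_i\leq1+w_{i+1}+\cdots+w_s$. So $Y_i$ is
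never larger than the rest, and a tie is only possible when $\lambda_1=t$. At a
tie both parts consist of the same number, at most three, of leaves of size $t$,
and so they have the same reading. Thus the only reading is $tw^r$.

\medskip
\noindent{\it Prefixes:} The ratios of the first two letters in the six columns
are all different. So the first two letters of $tw^r$ determine the column and
$t$. In the last column the position of the letter $2t$ determines $r$. Hence
$tw^r$ is a prefix of $t'w^{r'}$ only if $t=t'$ and $r=r'$.

\medskip
\noindent{\it Clashes:} Let two members of $\cC$ not clash. By the above they
have the same $t$ and $r$, and so the same $\lambda_1$. If $\lambda_1=t$, both
split exactly their members of size greater than $t$. If $\lambda_1>t$ there are
no ties, so they come from the same chain. Both then split exactly their members
of size greater than $t$ other than $Y_0$. In either case they are equal by
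\eqref{eq:equal}.
\end{proof}

Every disconnected graph is covered by one of our three codes. By Lemma
\ref{lem:code} there are at most three times as many orbits of disconnected
graphs in $\cA$ as of connected ones. We have proved:

\begin{theorem}\label{thm:addable}
Let $\cA$ be a bridge-addable set of graphs on $X$, preserved by a permutation
group $\Gamma$. At least a quarter of the $\Gamma$-orbits on $\cA$ consist of
connected graphs.

In particular, a graph chosen uniformly from the unlabelled $n$-vertex graphs of
a bridge-addable class is connected with probability at least $1/4$.
\end{theorem}

\begin{example}
Forests form a bridge-addable class. There are $37$ unlabelled forests on seven
vertices, and $11$ of them are trees. So the best constant valid for all classes
and all $n$ is between $1/4$ and $11/37=0.297\ldots$.
\end{example}

\begin{problem}
{\it Is the best constant $11/37$?}
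\end{problem}

\end{document}
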